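# The Buchsbaum–Eisenbud–Horrocks bounds: local rings, syzygy ranks and larger regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erman proved the Buchsbaum–Eisenbud–Horrocks (BEH) bounds for graded modules generated in degrees ≤ 0, with relations in degrees ≥ a and regularity ≤ 2a−2. We extend his theorem to non-graded modules of finite projective dimension over any Cohen–Macaulay local ring, and we strengthen its conclusion to an optimal bound on the ranks of the syzygies. For Gorenstein quotients we raise 2a−2 to 3a−3. For graded Cohen–Macaulay modules of any fixed regularity, we prove the BEH bounds away from the ends of the resolution, up to a factor independent of the codimension.

## 1. Introduction

Let $M\ne0$ be a finitely generated module of finite projective dimension and codimension $c\ge1$, with minimal free resolution $F$. Put $\beta_j=\operatorname{rank}F_j$ and $\rho_j=\operatorname{rank}(F_j\to F_{j-1})$, so that $\beta_j=\rho_j+\rho_{j+1}$. The BEH conjecture says that $\beta_j\ge\binom cj$. Its strong form says that $\rho_j\ge\binom{c-1}{j-1}$. See [BG] for a survey.

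### Previous results

* **Erman [E1].** Let $M$ be graded over a polynomial ring and generated in degrees $\le0$, with first syzygies in degrees $\ge a$ and $\operatorname{reg}M\le2a-2$. Then $\beta_j\ge\beta_0\binom cj$.
* **Boocher–Wigglesworth [BW].** If also $a\ge2$ and $M$ is generated in degree $0$, then $\beta_j\ge2\beta_0\binom cj$ for $c\ge9$ and $1\le j\le\lceil c/2\rceil$. Moreover $\sum\beta_j\ge\frac32\beta_02^c$ for $c\ge3$.
* **Erman [E2].** A graded module generated in degree $0$, of any regularity $r$, has $\beta_j\ge c^{-r}\beta_0\binom cj$.
* **Chang [C].** The strong form holds over a regular local ring when $\mathfrak m^2M=0$.
* **Walker [W] and VandeBogert–Walker [VW].** Over regular rings, $\sum\beta_j\ge2^c$.
* **Boocher–Huang–Wolf [BHW].** For graded Gorenstein algebras, BEH holds if $c=6$ and $j\ne3$, or if $c=5$ and the resolution is pure.

The first three results rest on the Boij–Söderberg decomposition, which requires a grading.

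### New results

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring of dimension $n$, and let $J$ be generated by a system of parameters. The main example is $R$ regular and $J=\mathfrak m$. We have $G:=\operatorname{gr}_JR=(R/J)[X_1,\dots,X_n]$.

Let $M$ be an $R$-module as above, so $c=n-\dim M$. Fix a *good filtration*: a descending chain of submodules $(M^d)_{d\in\mathbb Z}$ with $M^d=M$ for $d\ll0$ and $JM^d\subseteq M^{d+1}$, with equality for $d\gg0$. Let $t_i$ be the top degree of the Koszul homology $H_i(X_1,\dots,X_n;\operatorname{gr}M)$, and put $\operatorname{reg}\operatorname{gr}M=\max_i(t_i-i)$.

For integers $a,s\ge1$, consider the following condition.

> $(\mathrm F_{a,s})$ There are integers $p_1,\dots,p_s\ge0$, elements $m_i\in M^{-p_i}$, and a homomorphism $M\to\bigoplus_{i=1}^sR/J^{a+p_i}$ sending $m_i$ to the $i$-th standard generator.

For example, if $M$ has a presentation matrix with entries in $J^a$, then its $J$-adic filtration satisfies $(\mathrm F_{a,\beta_0})$. Throughout, $e=a-1$.

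**Theorem A.** *Assume $(\mathrm F_{a,s})$ and $\operatorname{reg}\operatorname{gr}M\le r$, where $w:=r-e\ge0$. Then $\rho_1\ge s$, and*

$$\rho_j\ \ge\ s\,\binom{c-1+w}{w}^{-1}\sum_{k=0}^{e}\binom{j-2+k}{k}\binom{c-1+w+k}{c-j}\qquad(2\le j\le c),\tag{1}$$

$$\beta_j\ \ge\ s\,\frac{\binom{j-1+e}{e}\binom{c+r}{c-j}}{\max_{0\le p\le w}\binom{j-1+p}{p}\binom{c-j+w-p}{w-p}}\qquad(1\le j\le c).\tag{2}$$

*Both bounds are best possible for all $c,j,a,r$. In particular, if $\operatorname{reg}\operatorname{gr}M\le2a-2$, then*

$$\rho_j\ \ge\ s\binom{c-1}{j-1}\left(\frac{c+2a-3}{j+2a-3}\right)^{(a-1)(j-1)/j}\qquad(2\le j\le c).\tag{3}$$

*So the strong BEH conjecture holds for such $M$, and $\beta_j\ge s\binom cj$ for all $j$.*

To recover Erman's theorem, localize at the irrelevant ideal, filter by degree, and take the $m_i$ to be homogeneous minimal generators, so that $s=\beta_0$. For fixed $a$ and $c\to\infty$, summing (3) gives $\sum\beta_j\ge(2^{a-1}-o(1))\,s\,2^c$.

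The freedom to choose the filtration and the ideal $J$ gives criteria that do not mention regularity.

**Corollary.** *(a) Let $M$ have finite length and finite projective dimension over $R$. Suppose that a single element killed by $J^{2a-1}$ maps to $1$ under some homomorphism $M\to R/J^a$. Then $M$ satisfies (3) with $s=1$.*

*(b) In any Noetherian local ring $R$, let $J$ be generated by a regular sequence of length $c$. If $J^{2a-1}\subseteq I\subseteq J^a$ and $R/I$ has finite projective dimension, then $R/I$ satisfies (3) with $s=1$.*

*Proof.* For (a), take $M^d=(0:_MJ^{2a-1-d})$ for $d\le2a-2$, and $M^d=0$ otherwise. The given element lies in $M^0$. Since $\operatorname{gr}M$ vanishes above degree $2a-2$, its regularity is at most $2a-2$.

For (b), localize at a minimal prime of $J$ and apply (a). The localized ring is Cohen–Macaulay of dimension $c$, and the $\rho_j$ do not increase. ∎

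The next two theorems go beyond regularity $2a-2$.

**Theorem B.** *Let $R$ be a regular local ring of dimension $c$, and let $R/I$ be Artinian Gorenstein with $\mathfrak m^{3a-2}\subseteq I\subseteq\mathfrak m^a$. Then $\rho_j(R/I)\ge\binom{c-1}{j-1}$ and $\beta_j(R/I)\ge\binom cj$ for all $j$.*

By Artinian reduction, this covers every graded Gorenstein algebra with equations in degrees $\ge a$ and regularity at most $3a-3$.

**Theorem C.** *Let $M\neq0$ be a graded Cohen–Macaulay module of codimension $c$ over a polynomial ring over any field. Suppose it is generated in degrees $\ge0$ and $\operatorname{reg}M\le r$. If $\mu=\min(j,c-j)\ge r$, then*

$$\beta_j\ \ge\ 8^{-r}\left(\frac{\mu-r+1}{c}\right)^{2r}\binom cj .$$

Fix $r$ and keep $j/c$ away from $0$ and $1$. Theorem C then falls short of BEH by a bounded factor, where the bound of [E2] loses $c^r$. This cannot follow from the Boij–Söderberg decomposition and $\beta_0\ge1$ alone, because the pure diagram of type $(0,\dots,j-1,j+r,\dots,c+r)$ has $\beta_j/\beta_0=O(c^{-r})\binom cj$. The proof also rules out the two potential counterexamples to BEH displayed in [BHW].

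**Scope.** For graded modules over a polynomial ring, (2) is implicit in [E1, BW]; its non-graded form is new. To my knowledge, (1), (3) and Theorems B and C are new even for graded modules. The full conjecture is not proved here. Nor do these results imply Chang's theorem, or the total bound of [BW] in small codimension.

## 2. The key proposition

We pair $M$ with a test module over $\mathbb Z$. The test modules come from the supernatural bundles of Eisenbud and Schreyer [ES], and the spectral sequence below is modelled on their pairing. We apply it to the Rees module of $M$ and then pass to $M$ itself.

Passing to $R[z]_{\mathfrak mR[z]}$, we may assume the residue field is infinite. Since $\dim\operatorname{gr}M=n-c$, we can choose generators $x_1,\dots,x_n$ of $J$ such that $X_{c+1},\dots,X_n$ is a system of parameters for $\operatorname{gr}M$. Then $M/(x_{c+1},\dots,x_n)M$ has finite length. Put $\lambda=\ell(R/J)$.

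Let $\widetilde R=\bigoplus_{d\in\mathbb Z}J^d$, where $J^d=R$ for $d\le0$, and let $\widetilde M=\bigoplus_dM^d$. Write $X_i$ for $x_i$ placed in degree $1$, and $v$ for $1$ placed in degree $-1$. Then $\widetilde M$ is finitely generated over the Noetherian ring $\widetilde R$, the element $v$ is a nonzerodivisor on it, and

$$\widetilde M/v\widetilde M=\operatorname{gr}M,\qquad \widetilde M/(v-1)\widetilde M=M.$$

**Lemma 1.** *Let $N$ be a finitely generated graded $\widetilde R$-module. If $(N/vN)_d=0$ for all $d>u$, then $N_d=0$ for all $d>u$.*

*Proof.* For $d\gg0$ we have $N_{d+1}=\sum X_iN_d$, so $N_d=vN_{d+1}=JN_d$. Nakayama's lemma gives $N_d=0$. Now descend, using $N_d=vN_{d+1}$ for $d>u$. ∎

Fix $h\in\{c-1,c\}$ with $h\ge 1$, and put

$$P=\mathbb Z[X_1,\dots,X_h,X_{c+1},\dots,X_n],\qquad\mathfrak n=(X_1,\dots,X_h).$$

The ring $P$ acts on $\widetilde M$ and $\operatorname{gr}M$, and it acts on every $R$-module through $X_i\mapsto x_i$.

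Let $\Sigma$ be an $\mathbb N$-graded $P$-algebra in which $X_{c+1},\dots,X_n$ map to zero. Let $T$ be a graded $\Sigma$-module, finitely generated over $P$, with $T_d=0$ for $d<-e$. Write $H^i=H^i_{\mathfrak n}(T)$. Assume that all graded pieces of $T$ and of the $H^i$ are free abelian groups.

**Proposition 2.** *Assume $(\mathrm F_{a,s})$. Let $q\le h$ and $u_q,\dots,u_h$ be integers such that*

1. *$\operatorname{Tor}^P_i(\operatorname{gr}M,\mathbb Z)_d=0$ for $q\le i\le h$ and $d>u_i$;*
2. *$H^i=0$ for $i<q$, and $(H^i)_{-d}=0$ for $q<i\le h$ and $d\le u_i$.*

*Put $W=(H^q)_{\ge-u_q}$. Then the $R\otimes_P\Sigma$-module $\operatorname{Tor}^P_q(M,W)$ has a subquotient*

$$E\cong\bigoplus_{i=1}^s(G\otimes_PT)_{p_i}$$

*that is killed by $J$ and by $\Sigma_+$.*

*Proof.* **Step 1: a surjection for the Rees module.** The quotient of $\operatorname{Tor}^P_i(\widetilde M,\mathbb Z)$ by $v$ embeds in $\operatorname{Tor}^P_i(\operatorname{gr}M,\mathbb Z)$. By Lemma 1, condition 1 therefore holds for $\widetilde M$ too.

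For $i>q$, the module $H^i$ is a union of submodules having finite filtrations by copies of $\mathbb Z$ placed in degrees $<-u_i$. The same holds for $H^q/W$, with $u_q$ in place of $u_i$. Hence

$$\operatorname{Tor}_i^P(\widetilde M,H^i)_0=0\quad(i>q),\qquad\operatorname{Tor}_q^P(\widetilde M,H^q/W)_0=0.\tag{4}$$

By Lemma 1, $\widetilde M/(X_{c+1},\dots,X_n)\widetilde M$ vanishes in high degrees, so a power of $\mathfrak n$ kills it. Each $\operatorname{Tor}^P_i(\widetilde M,T)$ is killed by $\operatorname{ann}\widetilde M$ and by $X_{c+1},\dots,X_n$, so it too is killed by a power of $\mathfrak n$. Thus

$$\widetilde M\otimes^{\mathbf L}_PT\simeq\widetilde M\otimes^{\mathbf L}_P\mathbf R\Gamma_{\mathfrak n}T,$$

and there is a spectral sequence $\operatorname{Tor}^P_l(\widetilde M,H^i)\Rightarrow\operatorname{Tor}^P_{l-i}(\widetilde M,T)$.

Since $H^i=0$ for $i<q$, there are morphisms

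$$W[-q]\to H^q[-q]\to\mathbf R\Gamma_{\mathfrak n}T\to T$$

in the derived category of graded $\Sigma$-modules. By (4) and the spectral sequence, their composite induces a surjection $\operatorname{Tor}^P_q(\widetilde M,W)_0\to(\widetilde M\otimes_PT)_0$.

Now apply naturality to $\widetilde M\to M$. It shows that the image of $\operatorname{Tor}^P_q(M,W)\to M\otimes_PT$ contains the image $L$ of $(\widetilde M\otimes_PT)_0$.

**Step 2: a subquotient of $L$.** We have $G=B\otimes_{\mathbb Z}P$, where $B$ is $R/J$ or $(R/J)[X_c]$. Hence $\operatorname{Tor}_1^P(G,T)=\operatorname{Tor}_1^{\mathbb Z}(B,T)=0$, and $v$ is a nonzerodivisor on $\widetilde R\otimes_PT$.

Consequently $(\widetilde R\otimes_PT)_p$ embeds in $R\otimes_PT$. Its image $V^p$ is spanned by the $J^{p-d}\otimes T_d$ for $d\in\mathbb Z$, and

$$V^p/V^{p+1}\cong(G\otimes_PT)_p .$$

Both $J$ and $\Sigma_+$ carry $V^p$ into $V^{p+1}$. Since $T_d=0$ for $d<1-a$, we also have $J^{a+p}(R\otimes_PT)\subseteq V^{p+1}$. The homomorphism in $(\mathrm F_{a,s})$ therefore induces a map

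$$M\otimes_PT\longrightarrow\bigoplus_i(R\otimes_PT)/V^{p_i+1}.$$

The submodule $\sum_im_iV^{p_i}$ lies in $L$, because $m_i\in M^{-p_i}$. It maps onto $\bigoplus_iV^{p_i}/V^{p_i+1}=E$. ∎

**Test modules.** Let $Y$ be a product of projective spaces over $\mathbb Z$, of total relative dimension $h-1$. View each factor $\mathbb P^l$ as the space of binary forms of degree $l$. Multiplication of forms gives a finite morphism $Y\to\mathbb P^{h-1}$ that pulls $\mathcal O(1)$ back to $\mathcal O(1,\dots,1)$. For a line bundle $\mathcal L$ on $Y$, take

$$\Sigma=\bigoplus_{d\ge0}H^0(Y,\mathcal O(d,\dots,d)),\qquad T=\bigoplus_{d\ge-e}H^0(Y,\mathcal L(d)).$$

Then

$$H^0=0,\qquad H^1=\bigoplus_{d<-e}H^0(Y,\mathcal L(d)),\qquad H^{i+1}=\bigoplus_dH^i(Y,\mathcal L(d))\quad(i\ge1).$$

By the Künneth formula, all graded pieces are free abelian groups.

## 3. Ranks of syzygies

The following inequality allows a separate degree bound in each homological position.

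**Theorem 3.** *Assume $(\mathrm F_{a,s})$ and let $2\le j\le c$. Let $e+j\le b_j<b_{j+1}<\dots<b_c$ be integers with $t_i\le b_i$ for $j\le i\le c$. Put $Q(d)=\prod_{i=j+1}^c(b_i-1-d)$ and*

$$\mathcal A=\sum_{d=0}^{e}\binom{e-d+j-2}{j-2}Q(d),\qquad\mathcal B=\sum_{d=e+j-1}^{b_j-1}\binom{d-e-1}{j-2}Q(d).$$

*Then $\rho_j\ge s\mathcal A/\mathcal B$.*

*Proof.* Take $h=c-1$, $q=j-1$ and $u_i=b_{i+1}-1$.

The module $\operatorname{Tor}^P_i(\operatorname{gr}M,\mathbb Z)$ is the Koszul homology on all variables except $X_c$, and it has finite length. A nonzero element of its top degree $d$ is killed by $X_c$. The Koszul long exact sequence then gives $t_{i+1}\ge d+1$. So condition 1 of Proposition 2 holds.

Take $Y=\mathbb P^{j-2}\times(\mathbb P^1)^{c-j}$ and $\mathcal L=\mathcal O(e,\,b_{j+1}-2,\dots,b_c-2)$. For $d\le e$, the bundle $\mathcal L(-d)$ has no higher cohomology. So $(H^i)_{-d}\ne0$ forces $d\ge e+j-1$, with exactly $i-j+1$ of the last $c-j$ factors contributing first cohomology. The factor indexed by $l$ does so exactly when $d\ge b_l$. Therefore $H^i=0$ for $i<j-1$, and for $i\ge j$ nonvanishing requires $d\ge b_{i+1}>u_i$. This is condition 2. The Künneth formula also gives

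$$\operatorname{rank}_{\mathbb Z}T_{\le0}=\mathcal A,\qquad\operatorname{rank}_{\mathbb Z}W=\mathcal B.$$

For an $R$-module $N$ of finite length, put

$$\nu(N)=\ell(N/x_cN)=\ell(0:_Nx_c).$$

The two descriptions show that $\nu$ does not increase on passing to quotients or submodules. It is also subadditive in exact sequences. The subquotient $E$ is killed by $x_c$, and $G\otimes_PT=(R/J)[X_c]\otimes_{\mathbb Z}T$. Hence

$$\nu(E)=\ell(E)=\lambda\sum_i\operatorname{rank}T_{\le p_i}\ge s\lambda\mathcal A.$$

For the upper bound, let $D=R/(x_i:i\ne c)$, a one-dimensional Cohen–Macaulay ring. The complex $F\otimes_RD$ has homology $\operatorname{Tor}^P(M,\mathbb Z)$, which has finite length. So it is split exact at the minimal primes of $D$. Its module $Z$ of cycles in position $j-1$ therefore has rank $\rho_j$. Since $x_c$ is a nonzerodivisor on $Z$, the length of $Z/x_cZ$ is the multiplicity of $x_c$ on $Z$, namely $\rho_j\lambda$. Thus $\nu(\operatorname{Tor}^P_{j-1}(M,\mathbb Z))\le\rho_j\lambda$.

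Finally, $W$ has a filtration by $\mathcal B$ copies of $\mathbb Z$. Proposition 2 now gives

$$s\lambda\mathcal A\le\nu(E)\le\nu(\operatorname{Tor}^P_{j-1}(M,W))\le\mathcal B\rho_j\lambda.\qquad∎$$

**Proof of (1).** Clearly $\rho_1=\beta_0\ge s$. For $j\ge2$ take $b_i=r+i$, so that $Q(d)=(c-j)!\binom{r+c-1-d}{c-j}$. Substituting $d=e-k$ shows that $\mathcal A/(c-j)!$ is the sum in (1). Vandermonde's identity gives

$$\frac{\mathcal B}{(c-j)!}=\sum_{p=0}^w\binom{j-2+p}{p}\binom{c-j+w-p}{w-p}=\binom{c-1+w}{w}.\qquad∎$$

**Proof of (3).** Take $w=e$. We use the identities

$$\sum_{k=0}^e\binom{j-2+k}{k}=\binom{j-1+e}{e},\qquad\sum_{k=0}^ek\binom{j-2+k}{k}=\frac{e(j-1)}j\binom{j-1+e}{e}.\tag{5}$$

Put $\xi=(c-1+2e)/(j-1+2e)\ge1$. For $0\le k\le e$,

$$\binom{c-1+e+k}{c-j}=\binom{c-1+e}{c-j}\prod_{i=1}^k\frac{c-1+e+i}{j-1+e+i}\ \ge\ \binom{c-1+e}{c-j}\xi^k.$$

By (5) and the convexity of $k\mapsto\xi^k$, the sum in (1) is at least

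$$\binom{c-1+e}{c-j}\binom{j-1+e}{e}\xi^{e(j-1)/j}=\binom{c-1+e}{e}\binom{c-1}{j-1}\xi^{e(j-1)/j}.\qquad∎$$

**Optimality of (1).** By [ES], every sequence $d_0<\dots<d_c$ is the degree sequence of a pure resolution of a finite length module in $c$ variables. Its Betti numbers satisfy the Herzog–Kühl equations: $\sum(-1)^i\beta_i\Phi(d_i)=0$ for every polynomial $\Phi$ of degree less than $c$.

Take the sequence $(0,e+1,\dots,e+j-1,r+j,\dots,r+c)$, and take $Q$ as in the proof of (1). Define $\Phi$, of degree $c-1$, by

$$\Phi(e+1)=0,\qquad\Phi(d+1)-\Phi(d)=\frac{Q(d)}{(j-2)!}\prod_{i=1}^{j-2}(e+i-d).$$

Then $\Phi(0)=-\mathcal A$, while $\Phi(d_i)=0$ for $1\le i<j$ and $\Phi(d_i)=(-1)^j\mathcal B$ for $i\ge j$. Hence $\rho_j\mathcal B=\beta_0\mathcal A$, which is equality in (1) with $s=\beta_0$. ∎

## 4. Betti numbers

**Proof of (2).** Take $h=c$, $q=j$ and $u_i=r+i$, so that condition 1 of Proposition 2 holds by hypothesis. Take $Y=\mathbb P^{j-1}\times\mathbb P^{c-j}$ and $\mathcal L=\mathcal O(e,r+j)$. Only $H^j$ and $H^c$ can be nonzero. If $j<c$, then $(H^c)_{-d}\ne0$ forces $d>r+c$. So condition 2 holds as well.

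The ranks of the $T_d$ are nondecreasing, so

$$\ell(E)\ge s\lambda\operatorname{rank}T_0=s\lambda\binom{j-1+e}{e}\binom{c+r}{c-j}.$$

The module $W$ has a basis of Laurent monomials $z^{-\alpha-(1,\dots,1)}y^\gamma$, where $\alpha\in\mathbb N^j$, $\gamma\in\mathbb N^{c-j+1}$ and $|\alpha|+|\gamma|=w$. The generators $z_iy_l$ of $\Sigma$ act by multiplication, and a product outside this basis is zero. Call $|\gamma|$ the *level* of a monomial. The largest size $\Delta$ of a level is the denominator in (2).

Since $x_1,\dots,x_n$ is a regular sequence, $\operatorname{Tor}^P_{>0}(R,\mathbb Z)=0$. Hence $\operatorname{Tor}^P_j(M,W)=H_j(F\otimes_PW)$. It follows that $E$ is a quotient of $N/\Sigma_+N$ for some $R\otimes_P\Sigma$-submodule $N\subseteq(R\otimes_PW)^{\beta_j}$. It suffices to prove

$$\ell(N/\Sigma_+N)\le\Delta\beta_j\lambda.\tag{6}$$

We use the random chain argument from Sperner theory. Order the basis monomials by level and then lexicographically. The spans of the final segments give a filtration of $(R\otimes_PW)^{\beta_j}$, with one quotient $(R/J)^{\beta_j}$ for each monomial $\omega$. Let $N_\omega\subseteq(R/J)^{\beta_j}$ be the corresponding subquotient of $N$, and define $(\Sigma_+N)_\omega$ in the same way. The order is compatible with multiplication, so $N_\omega\subseteq(\Sigma_+N)_{\omega'}$ whenever $\omega'=z_iy_l\omega\ne0$.

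There is a random chain $\omega_0,\dots,\omega_w$ in which each term is a multiple of the preceding one and $\omega_i$ is uniformly distributed on level $i$. To construct it, grow $\gamma$ from $0$ by Pólya's urn, raising $\gamma_l$ by one with probability proportional to $\gamma_l+1$. At each stage $\gamma$ is uniformly distributed among the vectors of its degree. For $\alpha$, run an independent urn backwards.

Put $N_{\omega_{-1}}=0$, and let $\mathbb E$ denote expectation. Then

$$\begin{aligned}\ell(N/\Sigma_+N)&=\sum_\omega\big(\ell(N_\omega)-\ell((\Sigma_+N)_\omega)\big)\\&\le\Delta\sum_{i=0}^w\mathbb E\big[\ell(N_{\omega_i})-\ell((\Sigma_+N)_{\omega_i})\big]\\&\le\Delta\sum_{i=0}^w\mathbb E\big[\ell(N_{\omega_i})-\ell(N_{\omega_{i-1}})\big]\ \le\ \Delta\beta_j\lambda.\end{aligned}$$

This proves (6). ∎

**Optimality of (2).** A pure resolution with $d_0=0$ has $\beta_j/\beta_0=\prod_{i\ne0,j}d_i/|d_i-d_j|$. The right side of (2) is $s$ times the minimum of this product over the sequences

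$$(0,\ e+1,\dots,e+j-1,\ e+j+p,\ r+j+1,\dots,r+c),\qquad0\le p\le w.$$

So (2) is attained by a module with a pure resolution. This completes the proof of Theorem A. ∎

**Remark.** By [BW, Theorem 2.4], that product is at least $2\binom cj$ when $d_1\ge2$, $d_c-c\le2d_1-2$, $c\ge9$ and $1\le j\le\lceil c/2\rceil$. Thus for $a\ge2$, $r=2a-2$ and these $c,j$, the bound $\beta_j\ge2s\binom cj$ holds in the full generality of Theorem A.

## 5. Proof of Theorem B

Put $A=R/I$ and $J=\mathfrak m$. If $a=1$, then $A$ is the residue field, so assume $e\ge1$. We have $\rho_1=1$, and Krull's height theorem gives $\rho_2=\beta_1-1\ge c-1$. The resolution is self-dual, so $\rho_j=\rho_{c+1-j}$. We may therefore assume $3\le j\le(c+1)/2$.

Filter $A$ by $A^d=(0:_A\mathfrak m^{3e+1-d})$ for $d\le3e$, and $A^d=0$ otherwise. By hypothesis $1\in A^0$, so the surjection $A\to R/\mathfrak m^a$ gives $(\mathrm F_{a,1})$.

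Multiplication into the socle pairs $(0:_A\mathfrak m^{i+1})/(0:_A\mathfrak m^i)$ perfectly with $\mathfrak m^iA/\mathfrak m^{i+1}A$. So $\operatorname{gr}A$ is the graded dual of $\operatorname{gr}_{\mathfrak m}A$, shifted to have top degree $3e$. By self-duality of the Koszul complex,

$$H_i(X;\operatorname{gr}A)_d\cong\big(H_{c-i}(X;\operatorname{gr}_{\mathfrak m}A)_{3e+c-d}\big)^*.$$

The equations of $\operatorname{gr}_{\mathfrak m}A$ have degree at least $e+1$. Its $l$-th Koszul homology therefore lies in degrees $\ge e+l$ for $l\ge1$. Hence Theorem 3 applies with

$$b_i=2e+i\quad(i<c),\qquad b_c=3e+c.$$

Divide $\mathcal A$ and $\mathcal B$ by $(c-j-1)!$. They become

$$\mathcal A'=\sum_{k=0}^e\binom{j-2+k}{k}\binom{e+c-2+k}{c-j-1}(2e+c-1+k),$$

$$\mathcal B'=\sum_{p+q=e}\binom{j-2+p}{p}\binom{c-j-1+q}{q}(e+c-j+q).$$

The binomial products in $\mathcal B'$ count the monomials of degree $e$ in $c-1$ variables according to their degree $q$ in the last $c-j$ variables. The mean of $q$ is $e(c-j)/(c-1)$. Thus

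$$\mathcal B'=\binom{e+c-2}{e}\,\frac{(c-j)(2e+c-1)+e(j-1)}{c-1}.$$

For $\mathcal A'$, use $\binom{N+k}{m}\ge\binom Nm+k\binom N{m-1}$ and (5) to get

$$\mathcal A'\ge(2e+c-1)\binom{e+c-2}{c-j-1}\binom{j-1+e}{e}\left(1+\frac{e(j-1)(c-j-1)}{j(e+j)}\right).$$

The product of these two binomial coefficients equals $\binom{e+c-2}{e}\binom{c-1}{j-1}\frac{c-j}{c-1}$. Therefore

$$\rho_j\ \ge\ \binom{c-1}{j-1}\left(1+\frac{e(j-1)(c-j-1)}{j(e+j)}\right)\Big/\left(1+\frac{e(j-1)}{(c-j)(2e+c-1)}\right).$$

It remains to check that $(c-j-1)(c-j)(2e+c-1)\ge j(e+j)$. Since $c\ge2j-1$, the left side is at least $2(j-2)(j-1)(e+j-1)$. For $j\ge3$ and $e\ge1$ we have $2(j-2)(j-1)\ge\frac43j$ and $e+j-1\ge\frac34(e+j)$. Multiplying these gives the inequality. ∎

## 6. Proof of Theorem C

After extending the field and taking an Artinian reduction, $M$ has finite length over $S=K[x_1,\dots,x_c]$. Put $h_k=\dim_KM_k$, which vanishes outside $[0,r]$, and let $H(t)=\sum h_kt^k$. Put $B_d=\sum_i\beta_{i,d}(M)$.

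The next lemma is Walker's argument [W], read in one internal degree at a time. The use of Frobenius in characteristic 2 follows [VW]; see also [V].

**Lemma 4.** *For every $d$,*

$$\sum_kh_kB_{d-k}\ \ge\ \sum_kh_k\binom c{d-2k}.\tag{7}$$

*Proof.* Let $C=F\otimes_SF$, with differential $\partial$. Its homology is that of $F\otimes_SM$, so the left side of (7) is at least $\dim H_*(C)_d$. The right side is the coefficient of $t^d$ in

$$(1+t)^cH(t^2)=(1-t)^{-c}\sum_{i,l}(-1)^i\beta_{i,l}\,t^{2l}.\tag{8}$$

Let $\tau(f\otimes g)=(-1)^{|f||g|}g\otimes f$, an involution of the complex $C$.

Suppose $\operatorname{char}K\ne2$. Then $C$ splits into eigencomplexes $C_+\oplus C_-$. Fix a homogeneous basis of $F$. The pairs $f\otimes g$, $g\otimes f$ with $f\ne g$ contribute equally to $C_+$ and $C_-$, while $f\otimes f$ has eigenvalue $(-1)^{|f|}$. So (8) is the difference of the graded Euler characteristics of $C_+$ and $C_-$. This proves (7).

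Suppose $\operatorname{char}K=2$, and put $\delta=1+\tau$. Over $K(u)$, the operator $\partial+u\delta$ has square zero, and in each internal degree its rank is at least that of $\partial$. Its homology in degree $d$ therefore has dimension at most $\dim H_*(C)_d$.

Compute that homology by filtering by homological degree. The first page is $\ker\delta/\operatorname{im}\delta$, which is free on the classes $[f\otimes f]$ of the basis elements. The map $f\mapsto[f\otimes f]$ is additive and Frobenius-semilinear. So this page is the Frobenius pullback of $F_i$ in position $2i$, and it is zero in odd positions. We have

$$\partial(f\otimes f)=\delta(\partial f\otimes f),\qquad\partial(\partial f\otimes f)=\partial f\otimes\partial f.$$

Hence the differential from position $2i$ to position $2i-2$ is $u^{-1}$ times the Frobenius pullback of the differential of $F$. Frobenius is flat on $S$, so this complex has homology only in position $0$, with Hilbert series (8). The spectral sequence then degenerates, which proves (7). ∎

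**Proof of Theorem C.** If $r=0$, then $M$ is a sum of copies of $K$, so assume $r\ge1$. Put $\theta=c/(\mu-r+1)$ and $N=c+r$.

Consider the numbers $\binom ci$ for $j-r\le i\le j+r$, and the numbers $\binom Ni$ for $j\le i\le j+r$. In each list, the ratio of two consecutive terms is a quotient of two integers in $[\mu-r+1,c]$. So it lies between $\theta^{-1}$ and $\theta$.

Apply (7) in degree $j+r$. Some $k\in[0,r]$ must satisfy $B_{j+r-k}\ge\binom c{j+r-2k}$. Thus there is a degree $d\in[j,j+r]$ with

$$B_d\ge\theta^{-r}\binom cj.$$

It now suffices to show that $B_d\le(8\theta)^r\beta_j$.

This inequality is linear in the Betti table. By [ES], the table of $M$ is a positive combination of pure diagrams. Each has degrees $d_0<\dots<d_c$ with $i\le d_i\le i+r$, and its $i$-th entry is $1/\prod_{l\ne i}|d_i-d_l|$. So we may check the inequality on one such diagram.

Let $\Gamma=\{0,\dots,N\}\setminus\{d_0,\dots,d_c\}$, a set of $r$ integers. For every $0\le m\le N$, the diagram has

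$$B_m=\frac1{N!}\binom Nm\prod_{g\in\Gamma}|m-g|,$$

and $\beta_j=B_{d_j}$. Put $\sigma=|d-d_j|\le r$, and let $p$ be the number of elements of $\Gamma$ below $d_j$. On either side of $d_j$, the distances $|d_j-g|$ are distinct positive integers. Hence

$$\frac{B_d}{\beta_j}\le\theta^r\prod_{g\in\Gamma}\frac{|d_j-g|+\sigma}{|d_j-g|}\le\theta^r\binom{p+\sigma}{p}\binom{r-p+\sigma}{r-p}\le\theta^r\,2^{r+2\sigma}\le(8\theta)^r.\qquad∎$$

**Two tables of Boocher–Huang–Wolf.** The introduction of [BHW] asks whether either of the following pure Betti tables occurs. Each would contradict BEH. By (7), neither occurs over any field.

* Codimension $8$, with degrees $(0,1,2,3,5,7,8,9,10)$ and Betti numbers $(4,25,60,60,42,60,60,25,4)$. Here $h=(4,7,4)$. For $d=6$, the left side of (7) is $294$ and the right side is $714$.

* Codimension $15$, with degrees $(0,2,3,\dots,7,9,11,13,14,\dots,18,20)$ and symmetric Betti numbers beginning $(1,85,630,2295,4998,6630,4590,2210)$. Here $h=(1,15,35,35,15,1)$. For $d=12$, the left side of (7) is $115090$, while the right side exceeds $35\binom{15}8=225225$.
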